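\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}}{\hfill$\lozenge$\end{rem}}

\DeclareMathOperator\Imag{Im}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rmO}{\mathrm{O}}
\newcommand{\rmo}{\mathrm{o}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\tLL}{\widetilde{L}_{{\rm L},\lambda}}
\newcommand{\tLF}{\widetilde{L}_{{\rm F},z}}
\newcommand{\tLM}{\widetilde{L}_{{\rm M},s}}

\begin{document}

\title[Path Laplacians and superdiffusion by monotone convergence]
{Path Laplacian operators and superdiffusion: \\ a proof by monotone convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

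\begin{abstract}
Estrada, Hameed, Hatano and Langer proved a local limit theorem for the
diffusion generated by the Mellin-transformed $k$-path Laplacian
$\sum_{k\ge1}k^{-s}L_k$ on the infinite path graph. The limit is a stable
density of index $s-1$ when $1<s<3$ and a Gaussian when $s>3$. We give a short,
self-contained proof. In the superdiffusive range it rests on one identity,
which writes the Fourier symbol divided by $q^{s-1}$ as the integral of a
positive function that is monotone in $q$. This identity supplies the exponent,
the constant and the required uniform bound together.
\\[1ex]
\textit{2020 Mathematics Subject Classification:} 47B39; 60F05, 60G52
\\[0.5ex]
\textit{Keywords:} $k$-path Laplacian, superdiffusion, local limit theorem
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In a superdiffusive process the squared width of the density profile grows like
$t^\kappa$ with $\kappa>1$; see \cite{MK} for the physical background. On a
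graph such behaviour can be caused by hops over several edges at once, and the
$k$-path Laplacian $L_k$ from \cite{E} describes hops of length exactly $k$.
Estrada, Hameed, Hatano and Langer \cite{EHHL} studied the equation $u'=-Lu$ with
$L=\sum_{k\ge1}k^{-s}L_k$ on the infinite path graph. Their main result,
\cite[Theorem~6.5]{EHHL}, states that the rescaled solution converges uniformly
to an explicit stable density. It gives $\kappa=\frac{2}{s-1}$ for $1<s<3$ and
$\kappa=1$ for $s>3$. The square lattice is treated in \cite{EHLP}.

The substance of the theorem is the behaviour of the symbol
$\ell(q)=2\sum_k k^{-s}(1-\cos kq)$ for $1<s<3$. In \cite{EHHL} it is read off
from the expansion of the polylogarithm at its branch point. That expansion is
quoted; it involves the analytic continuations of $\zeta$ and $\Gamma$, and
integer values of $s$ need a separate argument. Alternatively, one can appeal to
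the theory of domains of attraction and Gnedenko's local limit theorem
\cite{GK}; see \cite{CJR} for refinements in discrete time. The most elementary
earlier route known to us regards $\ell(q)/q^{s-1}$ as a Riemann sum, as in
\cite[\S8]{Sp}. It has three steps:
\begin{enumerate}
\item[(a)] prove that the Riemann sums converge to the improper integral
$2\int_0^\infty y^{-s}(1-\cos y)\rd y$;
\item[(b)] evaluate this integral;
\item[(c)] bound $\ell(q)/q^{s-1}$ from below on all of $(0,\pi]$.
\end{enumerate}

Our aim is to replace these three steps by one. The usual way to do (b) is to
insert a Gamma integral for the power of $y$. We insert it in the series
instead, where the sum over $k$ can then be carried out exactly. The result is
a positive integrand that is visibly monotone in $q$ (Lemma~\ref{le:symbol}).
So no sum has to be compared with an integral, and the lower bound is just the
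value at $q=\pi$. The only special integrals used are Euler's,
\begin{equation}\label{euler}
  \int_0^\infty r^{\alpha-1}e^{-br}\rd r=\frac{\Gamma(\alpha)}{b^\alpha}\,,
  \qquad
  \int_0^\infty\frac{r^{\alpha-1}}{1+r^2}\rd r
  =\frac{\pi}{2\sin\frac{\pi\alpha}{2}}\,,
\end{equation}
where $0<\alpha<2$ and $\operatorname{Re}b>0$; see
\cite[5.9.1, 5.12.3, 5.5.3]{NIST}.

Writing a power law as a mixture of exponentials is an old device. It underlies
the standard integral for the polylogarithm \cite[25.12.11]{NIST}, of which our
identity is a real form after an integration by parts, and it is used for random
walks in, e.g.\ \cite{GW,KW}. Our contribution is to notice that this form is
monotone and to base the proof on that fact. The remaining arguments are
classical, and we include them in full. Lemma~\ref{le:rescale} is the usual
Fourier argument for local limit theorems (cf.\ \cite{GK} and
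\cite[Lemma~6.1]{EHHL}). The tail of the limiting density, which is quoted in
\cite{EHHL}, is computed by P\'olya's method~\cite{P}.

\section{Transformed $k$-path Laplacians on the infinite path graph}

\noindent
We label the vertices of the path graph by $\ZZ$. For $k\ge1$ the $k$-path
Laplacian is the operator in $\ell^2(\ZZ)$ given by
\[
  (L_ku)_x=2u_x-u_{x-k}-u_{x+k}.
\]
Since $\|L_k\|\le4$, every summable sequence of weights $c_k\ge0$ defines a
bounded operator
\[
  L=\sum_{k=1}^\infty c_kL_k .
\]
The Laplace, factorial and Mellin transforms $\tLL$, $\tLF$ and $\tLM$ of
\cite{EHHL} correspond to the weights $e^{-\lambda k}$, $z^k/k!$ and $k^{-s}$,
where $\lambda>0$, $z>0$ and $s>1$.

\section{Time evolution and the Fourier symbol}

\noindent
Throughout, $u(t)=e^{-tL}e_0$ is the solution of $u'=-Lu$ that starts from the
unit mass $e_0$ at the origin. The map $u\mapsto\sum_xu_xe^{ixq}$ sends $e_0$ to
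$1$ and turns $L$ into multiplication by the even function
\[
  \ell(q)\defeq2\sum_{k=1}^\infty c_k(1-\cos kq).
\]
Hence the $(u(t))_x$ are the Fourier coefficients of $e^{-t\ell}$:
\begin{equation}\label{fourier}
  \bigl(u(t)\bigr)_x=\frac1\pi\int_0^\pi\cos(xq)\,e^{-t\ell(q)}\rd q .
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{le:symbol}
Let $c_k=k^{-s}$ with $1<s<3$, and put $\alpha=s-1$. For $0<q\le\pi$,
\begin{equation}\label{key}
  \frac{\ell(q)}{q^\alpha}
  =\frac{1}{\Gamma(\alpha)}\int_0^\infty r^{\alpha-1}
  \ln\biggl(1+\frac{\sin^2(q/2)}{\sinh^2(qr/2)}\biggr)\rd r .
\end{equation}
As $q$ decreases from $\pi$ to $0$, this positive quantity increases to
$\pi\big/\bigl(\Gamma(s)\sin\frac{\pi\alpha}{2}\bigr)$.
\end{lemma}

\begin{proof}
For $v>0$ the logarithmic series gives
\[
  2\sum_{k=1}^\infty\frac{e^{-kv}}{k}(1-\cos kq)
  =\ln\frac{1-2e^{-v}\cos q+e^{-2v}}{(1-e^{-v})^2}
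  =\ln\biggl(1+\frac{\sin^2(q/2)}{\sinh^2(v/2)}\biggr).
\]
Put $v=qr$ and integrate the non-negative terms against
$r^{\alpha-1}\rd r/\Gamma(\alpha)$. By \eqref{euler} this replaces $e^{-kv}$ by
$(kq)^{-\alpha}$, which proves \eqref{key}.

On $(0,\frac\pi2]$ the function $\sin y/y$ is decreasing, and on $(0,\infty)$
the function $\sinh y/y$ is increasing. Therefore $\sin(q/2)/\sinh(qr/2)$
increases to $1/r$ as $q$ decreases to $0$. By monotone convergence, an
integration by parts and \eqref{euler}, the right-hand side of \eqref{key}
increases to
\begin{equation}\label{limit}
  \frac{1}{\Gamma(\alpha)}\int_0^\infty r^{\alpha-1}\ln\bigl(1+r^{-2}\bigr)\rd r
  =\frac{2}{\Gamma(s)}\int_0^\infty\frac{r^{\alpha-1}}{1+r^2}\rd r
  =\frac{\pi}{\Gamma(s)\sin\frac{\pi\alpha}{2}}\,.
\end{equation}
The boundary terms vanish because $0<\alpha<2$.
\end{proof}

\section{Generalized diffusion for large times}

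\noindent
For $0<\alpha\le2$ and $\gamma>0$ let
\[
  f(\xi;\alpha,\gamma)\defeq
  \frac1\pi\int_0^\infty\cos(\xi y)\,e^{-(\gamma y)^\alpha}\rd y
\]
be the symmetric stable density, which is denoted by $f(\xi;\alpha,0,\gamma,0)$
in \cite{EHHL}. For $\alpha=2$ it is the Gaussian density with variance
$2\gamma^2$.

\begin{lemma}\label{le:rescale}
Suppose that $R(q)\defeq\ell(q)/q^\alpha$ is bounded below on $(0,\pi]$ by some
$m>0$ and tends to $\gamma^\alpha$ as $q\searrow0$. Then, uniformly in
$x\in\ZZ$,
\begin{equation}\label{llt}
  \bigl(u(t)\bigr)_x
  =t^{-1/\alpha}f\bigl(t^{-1/\alpha}x;\alpha,\gamma\bigr)
  +\rmo\bigl(t^{-1/\alpha}\bigr)\qquad\text{as}\;\;t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Set $R(q)=+\infty$ for $q>\pi$. The substitution $q=t^{-1/\alpha}y$ in
\eqref{fourier} yields
\begin{equation}\label{error}
  \Bigl|t^{1/\alpha}\bigl(u(t)\bigr)_x-f\bigl(t^{-1/\alpha}x;\alpha,\gamma\bigr)\Bigr|
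  \le\frac1\pi\int_0^\infty
  \Bigl|e^{-y^\alpha R(t^{-1/\alpha}y)}-e^{-(\gamma y)^\alpha}\Bigr|\rd y .
\end{equation}
The last integrand does not involve $x$, is at most $e^{-my^\alpha}$ and tends
to $0$ pointwise. The claim follows by dominated convergence.
\end{proof}

\subsection{Weights with a finite second moment}

A single argument covers the Laplace and factorial transforms
(cf.\ \cite[Theorem~6.3]{EHHL}) and the Mellin transform with any $s>3$.

\begin{theorem}\label{th:normal}
If $c_1>0$ and $a\defeq\sum_kk^2c_k<\infty$, then, uniformly in $x\in\ZZ$,
\[
  \bigl(u(t)\bigr)_x=\frac{1}{2\sqrt{\pi at}}\exp\Bigl(-\frac{x^2}{4at}\Bigr)
  +\rmo\bigl(t^{-1/2}\bigr)\qquad\text{as}\;\;t\to\infty.
\]
This applies to $\tLL$ with $a=e^\lambda(e^\lambda+1)/(e^\lambda-1)^3$ and to
$\tLF$ with $a=z(z+1)e^z$.
\end{theorem}

\begin{proof}
The series
\[
  \frac{\ell(q)}{q^2}=\sum_{k=1}^\infty k^2c_k
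  \biggl(\frac{\sin(kq/2)}{kq/2}\biggr)^2
\]
tends to $a$ as $q\searrow0$ by dominated convergence, and its first term is at
least $4c_1/\pi^2$ on $(0,\pi]$. Apply Lemma~\ref{le:rescale} with $\alpha=2$
and $\gamma=\sqrt a$.
\end{proof}

\subsection{The Mellin transform}

We can now prove \cite[Theorem~6.5]{EHHL}. As there, the borderline value $s=3$
is excluded.

\begin{theorem}\label{th:main}
For $L=\tLM$ the asymptotic formula \eqref{llt} holds uniformly in $x\in\ZZ$,
with
\begin{alignat*}{3}
  \alpha&=s-1,\quad&
  \gamma&=\biggl(-\frac{\pi}{\Gamma(s)\cos\frac{\pi s}{2}}\biggr)^{\frac1{s-1}}
  \qquad&&\text{if}\;\;1<s<3,\\[1ex]
  \alpha&=2,\quad&\gamma&=\sqrt{\zeta(s-2)}\qquad&&\text{if}\;\;s>3.
\end{alignat*}
In the first case, moreover, $|\xi|^sf(\xi;\alpha,\gamma)\to1$ as
$\xi\to\pm\infty$.
\end{theorem}

\begin{proof}
For $s>3$ use Theorem~\ref{th:normal} with $a=\zeta(s-2)$. For $1<s<3$ we have
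$\sin\frac{\pi\alpha}{2}=-\cos\frac{\pi s}{2}$, so the limit in
Lemma~\ref{le:symbol} equals $\gamma^\alpha$. Thus Lemma~\ref{le:rescale}
applies with $m=R(\pi)$ and gives \eqref{llt}.

For the tail we follow \cite{P}. As $f$ is even, let $\xi>0$. Integrating by
parts and substituting $w=\xi y$ we get
\[
  \xi^sf(\xi;\alpha,\gamma)=\frac{\alpha\gamma^\alpha}{\pi}
  \Imag\int_0^\infty w^{\alpha-1}e^{iw-(\gamma w/\xi)^\alpha}\rd w .
\]
In the sector $0\le\arg w\le\frac\pi4$ the modulus of the integrand is at most
\[
  |w|^{\alpha-1}\exp\Bigl(-\Imag w-(\gamma|w|/\xi)^\alpha\cos\tfrac{\pi\alpha}{4}\Bigr),
\]
and $\cos\frac{\pi\alpha}{4}>0$. By Cauchy's theorem we may therefore integrate
along the ray $w=re^{i\pi/4}$, where the integrand is dominated by
$r^{\alpha-1}e^{-r/\sqrt2}$ for all $\xi$. As $\xi\to\infty$, the integral tends
to
\[
  e^{i\pi\alpha/4}\int_0^\infty r^{\alpha-1}\exp\bigl(-e^{-i\pi/4}r\bigr)\rd r
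  =e^{i\pi\alpha/2}\,\Gamma(\alpha)
\]
by \eqref{euler}. Hence
$\xi^sf(\xi;\alpha,\gamma)\to\pi^{-1}\gamma^\alpha\Gamma(s)\sin\frac{\pi\alpha}{2}=1$.
\end{proof}

\begin{remark}
Let $1<s<3$. The density $f$ is continuous, positive at $0$ and vanishes at
infinity. By \eqref{llt} there are thus $A,B>0$ such that, for large $t$, the
inequality $(u(t))_x\ge\frac12(u(t))_0$ holds when $|x|\le At^{1/\alpha}$ and
fails when $|x|\ge Bt^{1/\alpha}$. So the squared width at half maximum is of
order $t^\kappa$ with $\kappa=\frac{2}{s-1}>1$, which is superdiffusion.
\end{remark}

\begin{remark}
Although it is not needed above, \eqref{key} also quantifies the similarity
between $\tLM$ and a fractional power of $L_1$ that was observed in
\cite[Remark~6.7]{EHHL}. Let $1<s<3$ and $0<q\le\pi$. Put $p=2\sin(q/2)$, so
that $p^2$ is the symbol of $L_1$, and put $\mu(v)=2\sinh(v/2)\ge v$.
Substituting $v=qr$ in \eqref{key} and $v=pr$ in \eqref{limit} we obtain
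\[
  (\gamma p)^\alpha-\ell(q)=\frac{1}{\Gamma(\alpha)}\int_0^\infty v^{\alpha-1}
  \biggl[\ln\Bigl(1+\frac{p^2}{v^2}\Bigr)
  -\ln\Bigl(1+\frac{p^2}{\mu(v)^2}\Bigr)\biggr]\rd v .
\]
The square bracket lies between $0$ and $p^2\bigl(v^{-2}-\mu(v)^{-2}\bigr)$, and
$v^{-2}-\mu(v)^{-2}$ is bounded near $0$ and less than $v^{-2}$. Hence
$0\le(\gamma p)^\alpha-\ell(q)\le Cp^2$ with a constant $C=C(s)$, that is,
\[
  \gamma^\alpha L_1^{\alpha/2}-CL_1\le\tLM\le\gamma^\alpha L_1^{\alpha/2}.
\]
Since $q^\alpha-p^\alpha=\rmO(q^{\alpha+2})$, it follows that
$\gamma^\alpha-R(q)=\rmO(q^{2-\alpha})$ on $(0,\pi]$. For $y\le\pi t^{1/\alpha}$
the integrand in \eqref{error} is then
$\rmO\bigl(t^{1-2/\alpha}y^2e^{-my^\alpha}\bigr)$, and the rest of the integral
is exponentially small in $t$. The remainder in \eqref{llt} is therefore
$\rmO(t^{1-3/\alpha})$. For $\alpha\ge1$ the same rate was found in discrete
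time in \cite{CJR}.
\end{remark}

\end{document}
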